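\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Perfect vibration induced transparency with two saturated ion ensembles in a linear trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probe response of two ion ensembles addressed on the blue sideband of a common vibrational mode, without replacing the ions by bosons. The bosonic model was recently reported to convert an absorption peak into a transparency window. We show that all such windows occur where that model has no steady state. We then derive the response of the quantum steady state of $N$ two-level ions as $N\to\infty$, below and above the instability. Above it, the line centre carries a narrow absorption peak instead of a window. Absorption does convert into transparency on both sides of this peak: at a suitable laser intensity the limiting response vanishes exactly at two detunings. For identical ions this holds for every ratio of ensemble sizes, provided the vibration is damped more slowly than the ions. It also holds for unequal ensembles under an explicit condition.
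\end{abstract}
\maketitle

\section{Introduction}

Interference between excitation pathways can switch the absorption of a medium off or enhance it. Electromagnetically induced transparency \cite{EIT} and absorption \cite{EIA} are the standard examples, and both have counterparts in which a mechanical oscillator provides the second pathway \cite{OM}. In a double optomechanical cavity, gain from a blue-detuned pump can even make the transparency perfect \cite{Yan}. For a trapped ion the oscillator is the ion's own motion, and the effect is called vibration induced transparency (VIT) \cite{Shao17}.

Shao and Li \cite{SL} extended VIT to two ion ensembles by treating their collective excitations as bosons, as Turek \textit{et al.}\ had done for atoms in a cavity \cite{Turek}. On the blue sideband they found vibration induced absorption (VIA), which turned into a weak VIT window as the couplings increased. However, the blue sideband also amplifies the motion and can make it self-oscillate \cite{Vahala,Behrle,Baur,Kirton}. The ions then saturate, and the bosonic description fails.

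Semiclassical laser theory describes such states \cite{Haken,Risken}, including their response to a weak signal \cite{Loudon,Yum}. Its mean-field equations are known to be exact when $N\to\infty$ at fixed time \cite{HL,Mori,CL}. Those theorems do not give the stationary probe response. That quantity requires the long-time limit first, and it is smaller than the mean-field variables by a factor $N^{-1/2}$.

In this paper we determine this response for two ensembles of two-level ions. We first show that the bosonic spectrum has no window wherever it is stable (Proposition~\ref{boson}). We then obtain the response of the quantum steady state on both sides of the instability (Theorem~\ref{main}). Finally, we prove that it has two perfect transparency windows at a suitable laser intensity (Theorem~\ref{perfect}). The limit of negligible feedback on the vibration is Mollow's absorption spectrum \cite{Mollow}, and the line shape at the centre is that of noisy injection locking \cite{Adler,Risken}. Our contribution is to derive the complete response from the many-ion master equation and to show that exact zeros survive the collective feedback.

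\section{Model}

We consider ensembles $y=A,B$ with $N_y=f_yN$ ions, where $f_y>0$ and $f_A+f_B=1$. They share one vibrational mode $c$. A probe of amplitude $\varepsilon$ and detuning $\Delta$ drives ensemble $A$. In the Lamb-Dicke and rotating-wave approximations of Ref.~\cite{SL}, the blue-sideband Hamiltonian is ($\hbar=1$)
\begin{equation}
H=\Delta\Big(\sum_j\sigma_j^+\sigma_j^--c^\dagger c\Big)+\varepsilon\sum_{j\in A}(\sigma_j^++\sigma_j^-)
+\frac{i}{\sqrt N}\sum_y\lambda_y\sum_{j\in y}(\sigma_j^+c^\dagger-\sigma_j^-c).
\end{equation}
Here $\lambda_y/\sqrt N>0$ is the product of the Lamb-Dicke parameter and the Rabi frequency. For the centre-of-mass mode, $\lambda_y$ is independent of $N$ at fixed laser intensity. The collective couplings and probe amplitude are $g_y=\lambda_y\sqrt{f_y}$ and $\chi=\varepsilon\sqrt{N_A}$.

The ions decay independently, as is appropriate when they are many wavelengths apart. The vibration is damped by a bath of occupation $\bar n$:
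\begin{equation}
\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_y2\gamma_y\sum_{j\in y}\mathcal D[\sigma_j^-]\rho
+2\kappa(\bar n+1)\mathcal D[c]\rho+2\kappa\bar n\,\mathcal D[c^\dagger]\rho ,
\label{master}
\end{equation}
with $\mathcal D[L]\rho=L\rho L^\dagger-\{L^\dagger L,\rho\}/2$. By a steady state we mean any stationary density operator with finite phonon moments. Such states exist as limit points of time averages, because Eq.~\eqref{tail} below bounds the moments. We do not need uniqueness.

The observable is $A_s=\langle A\rangle$, where $A=N_A^{-1/2}\sum_{j\in A}\sigma_j^-$. The response intensity is $|A_s/\chi|^2$, and probe photons are absorbed at the rate $2\chi\Re(iA_s)$.

We introduce
\begin{equation}
\hat a=\frac{ic^\dagger}{\sqrt N},\qquad
\hat s_y=\frac{i}{N_y}\sum_{j\in y}\sigma_j^-,\qquad
\hat w_y=-\frac1{N_y}\sum_{j\in y}\sigma_j^z ,
\label{ops}
\end{equation}
so that $iA_s=\sqrt{N_A}\langle\hat s_A\rangle$. The action of $\mathcal L^\dagger$ on these operators is given exactly by the right-hand sides of
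\begin{equation}
\begin{split}
\dot a&=-(\kappa+i\Delta)a+\sum_yf_y\lambda_ys_y,\\
\dot s_y&=-(\gamma_y+i\Delta)s_y+w_y(\lambda_ya+\varepsilon\delta_{yA}),\\
\dot w_y&=-2\gamma_y(w_y-1)-4\Re[(\lambda_ya+\varepsilon\delta_{yA})s_y^*].
\end{split}
\label{MB}
\end{equation}
As classical equations, they define a vector field $v$ for $X=(a,s_A,w_A,s_B,w_B)\in\mathbb R^8$. We write $v_0$ for this field at $\Delta=\varepsilon=0$, and $\varepsilon v_p$ for its probe part. The field $v_0$ is symmetric under complex conjugation and under a common phase rotation of $a,s_A,s_B$. The detuning generates this rotation.

The total cooperativity is
\begin{equation}
C=\frac1\kappa\Big(\frac{g_A^2}{\gamma_A}+\frac{g_B^2}{\gamma_B}\Big).
\end{equation}
Our results for the quantum steady state use the following hypothesis.

\medskip
\noindent\textbf{(H)} $0<\kappa<\min(\gamma_A,\gamma_B)$, and at least one of the following holds:
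\begin{itemize}
\item[(i)] $g_A^2/\gamma_A^2+g_B^2/\gamma_B^2\le4$;
\item[(ii)] the ions are identical, $\lambda_A=\lambda_B$ and $\gamma_A=\gamma_B$.
\end{itemize}
Case (ii) allows any $g_A$ and $g_B$, with $g_A^2/g_B^2=N_A/N_B$. It covers all the blue-sideband spectra of Ref.~\cite{SL}, where the ions are addressed equally and $\gamma_A=\gamma_B=5\kappa$.

\section{Response spectrum}

\emph{Bosonic response.} Bosonization sets $w_y=1$. The vector $(a,\sqrt{f_A}s_A,\sqrt{f_B}s_B)$ then evolves with the matrix $M-i\Delta$, where
\begin{equation}
M=\begin{pmatrix}-\kappa&g_A&g_B\\ g_A&-\gamma_A&0\\ g_B&0&-\gamma_B\end{pmatrix}.
\end{equation}
Its fixed point is $iA_s=\chi R_0(i\Delta)$, with
\begin{equation}
R_0(z)=[(z-M)^{-1}]_{AA}=\frac1{z+\gamma_A}\Big[1+\frac{g_A^2/(z+\gamma_A)}{z+\kappa-\sum_yg_y^2/(z+\gamma_y)}\Big].
\label{R0}
\end{equation}
This is the blue-sideband result of Ref.~\cite{SL}.

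\begin{proposition}\label{boson}
The bosonic fixed point is asymptotically stable if and only if $C<1$. In that case both $|R_0(i\Delta)|^2$ and $\Re R_0(i\Delta)$ decrease strictly with $|\Delta|$.
\end{proposition}

\begin{proof}
The matrix $M$ is real and symmetric, and the Schur complement of its ionic block is $\kappa(C-1)$. So two eigenvalues are negative and the third has the sign of $C-1$. For $C<1$ we have $R_0=\sum_l\pi_l/(z+\mu_l)$ with $\pi_l\ge0$ and $\mu_l>0$. Hence
\[
\Re R_0=\sum_l\frac{\pi_l\mu_l}{\mu_l^2+\Delta^2},\qquad
|R_0|^2=\sum_{l,m}\frac{\pi_l\pi_m}{\mu_l+\mu_m}\Big(\frac{\mu_l}{\mu_l^2+\Delta^2}+\frac{\mu_m}{\mu_m^2+\Delta^2}\Big).
\]
Every nonzero term decreases with $|\Delta|$.
\end{proof}

Thus no blue-sideband window of Eq.~\eqref{R0} belongs to a stable state. For example, Figs.~3(b), 3(c) and 3(f) of Ref.~\cite{SL} have $C\ge20$.

\emph{Saturated response.} The field $v_0$ always vanishes at the point $\mathcal O$ given by $a=s_y=0$, $w_y=1$. For $C>1$ it also vanishes on a circle $\mathcal C$, given by $a=a_0e^{i\theta}$, $s_y=\bar s_ye^{i\theta}$ and $w_y=\bar w_y$. It has no other zeros. In terms of the saturation parameters $P_y=2\lambda_y^2a_0^2/\gamma_y^2$,
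\begin{equation}
\bar w_y=\frac1{1+P_y},\qquad \bar s_y=\bar w_y\sqrt{P_y/2},\qquad
\kappa_y\equiv\frac{g_y^2\bar w_y}{\gamma_y},\qquad \kappa_A+\kappa_B=\kappa .
\end{equation}
The last equation fixes $a_0>0$ uniquely. For identical ions, $P_A=P_B=C-1$.

We linearize $v_0$ at $\theta=0$. A small change $\delta E$ of the field acting on an ion gives
\[
\delta\dot s_y=-\gamma_y\delta s_y+\bar w_y\delta E+\lambda_ya_0\delta w_y,\qquad
\delta\dot w_y=-2\gamma_y\delta w_y-4\bar s_y\Re\delta E-4\lambda_ya_0\Re\delta s_y .
\]
The real (amplitude, $\parallel$) and imaginary (phase, $\perp$) parts decouple. Their transfer functions from $\delta E$ to $\delta s_y$ are
\begin{equation}
h_y^\parallel(z)=\frac{\bar w_y[z+2\gamma_y(1-P_y)]}{z^2+3\gamma_yz+2\gamma_y^2(1+P_y)},\qquad
h_y^\perp(z)=\frac{\bar w_y}{z+\gamma_y}.
\end{equation}
Eliminating $\delta a$ gives the response of $s_A$ to a probe in quadrature $q=\parallel,\perp$. We denote it by $R_q$ and the average by $R$:
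\begin{equation}
R_q=h_A^q\Big(1+\frac{g_A^2h_A^q}{Y_q}\Big),\qquad
Y_q=z+\kappa-\sum_yg_y^2h_y^q,\qquad
R=\frac{R_\parallel+R_\perp}2 .
\label{R}
\end{equation}

It is convenient to put $t_y^q=1-\gamma_yh_y^q/\bar w_y$, so that $Y_q=z+\sum_y\kappa_yt_y^q$. Dropping the index $y$,
\begin{equation}
\frac1{1-t^\perp}=1+\frac z\gamma,\qquad
\frac1{1-t^\parallel}=1+2P+\frac z\gamma+\frac{4P^2\gamma}{z+2\gamma(1-P)} .
\label{t}
\end{equation}
We also define $Z=1+\sum_y\kappa_y/\gamma_y$.

\begin{lemma}\label{stable}
Let $C>1$ and $\kappa<\min_y\gamma_y$. In $\Re z\ge0$, $Y_\parallel$ has no zero and $Y_\perp$ has only a simple zero at $z=0$. Hence the linearization of $v_0$ on $\mathcal C$ has one zero eigenvalue, along $\mathcal C$, and seven with negative real part.
\end{lemma}

\begin{proof}
Let $\Re z\ge0$ and $z\ne0$. By Eq.~\eqref{t}, $|1-t^\perp|<1$ always, and $|1-t^\parallel|<1$ if $P<1$. When this bound holds for both ensembles, $|Y_q|>|z+\kappa|-\kappa\ge0$. At the origin,
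\[
Y_\perp(0)=0,\qquad Y_\perp'(0)=Z,\qquad Y_\parallel(0)=\sum_y\frac{2\kappa_yP_y}{1+P_y}>0 .
\]
It remains to treat $Y_\parallel$ for larger $P_y$. For real $\omega\neq0$, direct calculation gives
\[
\frac{\Im t^\parallel(i\omega)}\omega+\frac1{3\gamma}
=\frac{[\omega^2-2\gamma^2(P-2)]^2}{3\gamma\,|2\gamma^2(1+P)-\omega^2+3i\gamma\omega|^2}\ge0 .
\]
Therefore $\Im Y_\parallel(i\omega)/\omega\ge1-\sum_y\kappa_y/(3\gamma_y)>0$. As the $P_y$ are raised from small values at fixed $\kappa_y$, no zero can cross the imaginary axis. None can enter from infinity, since $t_y^\parallel$ is bounded in the half plane. Finally, the characteristic polynomial is $Y_\parallel Y_\perp$ times the denominators of the $h_y^q$, whose roots have negative real part.
\end{proof}

Near $\Delta=0$ two slow rates matter. With the phonon number $n_0=Na_0^2$, they are
\begin{equation}
D=\frac{\kappa(C+1+2\bar n)}{4n_0Z^2},\qquad
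\Lambda=\frac{\kappa_A\chi}{g_AZ\sqrt{n_0}} .
\label{DL}
\end{equation}
These are the phase-diffusion and locking rates of laser theory \cite{Haken,Adler}, evaluated for the present system.

\begin{theorem}\label{main}
Fix $f_y,\lambda_y,\gamma_y,\kappa,\bar n$ satisfying \textup{(H)}, and fix $L>1$. For every steady state of Eq.~\eqref{master} with $|\Delta|\le L$ and $0<\chi\le L$, the following hold as $N\to\infty$.
\begin{itemize}
\item[(a)] If $C<1$, then $iA_s=\chi R_0(i\Delta)+O(N^{-1/2})$.
\item[(b)] If $C>1$ and $|\Delta|\ge1/L$, then $iA_s=\chi R(i\Delta)+O(N^{-1/2})$.
\item[(c)] If $C>1$, then
\begin{equation}
\frac{iA_s}{\sqrt{N_A}}=\bar s_A\Phi+o(1),\qquad
\Phi=\frac{I_{1+i\Delta/D}(\Lambda/D)}{I_{i\Delta/D}(\Lambda/D)},
\label{Bessel}
\end{equation}
where $I_\nu$ is the modified Bessel function.
\end{itemize}
The errors are uniform in $\Delta$, $\chi$ and the choice of steady state.
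\end{theorem}

The proof is given in Sec.~\ref{fluct}. Part (c) settles what happens at the line centre. At $\Delta=0$ and fixed $\chi$ we have $\Lambda/D\to\infty$ and $\Phi\to1$, so $|A_s|^2\simeq N_A\bar s_A^2$. The response intensity therefore grows in proportion to $N$ where the bosonic formula places its single window.

For a much weaker probe, we take $N\to\infty$ at fixed $\Lambda/D$ and $\Delta/D$, and then let $\Lambda/D\to0$. This gives
\begin{equation}
\frac{iA_s}\chi\simeq\frac{\bar w_A\kappa_A}{2\gamma_AZ}\,\frac1{D+i\Delta}.
\label{peak}
\end{equation}
The prefactor is the residue of $R$ at $z=0$, so (b) and (c) match. For identical ions, the ratio of this VIA peak to the bare peak $1/\gamma$ is
\[
\frac{N_A(\gamma+\kappa)(C-1)}{\kappa C^2(C+1+2\bar n)} .
\]

\emph{Perfect windows.} We now raise the common intensity of the addressing lasers, keeping $f_y$, $\gamma_y$, $\kappa$ and $\lambda_B/\lambda_A$ fixed. Above threshold, $P_A$ increases continuously from $0$ to $\infty$, and $P_B/P_A$ is constant.

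\begin{theorem}\label{perfect}
Let $0<\kappa<\min_y\gamma_y$. There are a laser intensity and a detuning $\Delta_*>0$ such that
\begin{equation}
R(\pm i\Delta_*)=0,\qquad \max(P_A,P_B)\ge1,\qquad P_A<6+2\kappa/\gamma_A .
\end{equation}
Suppose that the ions are identical, or that $\kappa(1+P_y)\le4\gamma_y$ for both ensembles at this intensity. Then every steady state obeys $|A_s/\chi|^2=O(1/N)$ at $\Delta=\pm\Delta_*$, for each fixed $\chi>0$ and $\bar n$.
\end{theorem}

Since $P_A<8$, the condition for unequal ensembles holds for all sufficiently small $\kappa$.

\begin{proof}
By Lemma~\ref{stable}, $zR(z)$ is analytic in $\Re z\ge0$. It equals $\bar w_A\kappa_A/(2\gamma_AZ)>0$ at $z=0$, and it tends to $\bar w_A>0$ at infinity, locally uniformly in the intensity. Its number of zeros in $\Re z>0$ can therefore change only when a zero lies at some $z=i\Delta\ne0$. We show that this number changes. Equation~\eqref{R} can be written as
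\begin{equation}
\frac{\bar w_A}{\gamma_AR_q}=\frac1{1-t_A^q}-\frac{\kappa_A}{z+\kappa-\kappa_B(1-t_B^q)} .
\label{inv}
\end{equation}

First let $P_A,P_B<1$, and take $\Re z\ge0$, $z\ne0$. By Eq.~\eqref{t}, the first term has real part at least $1$, and the second has modulus less than $1$. Thus $\Re R_q>0$ for both $q$, and $R$ has no zero.

Next let $P_A=6+2r$ with $r=\kappa/\gamma_A$, and take $z=2\gamma_A$. The first term of Eq.~\eqref{inv} equals $3$ for $q=\perp$ and $-(6+r)/(2+r)$ for $q=\parallel$. These values sum to $2r/(2+r)$. For real $z>0$ we have $t_B^q>0$, because
\[
t^\perp=\frac z{z+\gamma},\qquad t^\parallel=\frac{z^2+2\gamma z+4\gamma^2P}{z^2+3\gamma z+2\gamma^2(1+P)} .
\]
So each subtracted term lies strictly between $0$ and $r/(2+r)$. It follows that $R_\parallel<0<R_\perp$ and $1/R_\parallel+1/R_\perp>0$, which gives $R(2\gamma_A)<0$. As $R>0$ for large real $z$, there is a positive real zero. It persists when $P_A$ is slightly reduced.

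A zero therefore lies on the imaginary axis at an intermediate intensity. Since $R$ has real coefficients, so does its complex conjugate. The last statement follows from Theorem~\ref{main}(b), because $\sum_yg_y^2/\gamma_y^2=\sum_y\kappa_y(1+P_y)/\gamma_y$.
\end{proof}

At these windows both absorption and dispersion vanish. They are strict minima of $|R|^2$, so two windows persist over an interval of intensities.

They can be located explicitly for small $\kappa$. Set $\gamma_A=1$ and use $g_A^2=\kappa_A/\bar w_A$. For $z\ne0$, Eq.~\eqref{R} gives
\[
R=\frac{\bar w_A[z^2+(3-P_A)z+2]}{(z+1)[z^2+3z+2(1+P_A)]}
+\frac{\kappa_A}{2\bar w_Az}\big[(h_A^\parallel)^2+(h_A^\perp)^2\big]+O(\kappa^2).
\]
The first term is Mollow's spectrum \cite{Mollow}. It vanishes at $P_A=3$, $z=i\sqrt2$, where $h_A^\parallel=-h_A^\perp$. Expanding about this point gives
\[
2\,\delta z-\delta P_A=\tfrac12\kappa_A(4-i\sqrt2).
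\]
For real $\delta P_A$ and imaginary $\delta z$ this equation is nondegenerate. The implicit function theorem yields
\begin{equation}
P_A=3-\frac{2\kappa_A}{\gamma_A}+O(\kappa^2),\qquad
\Delta_*=\sqrt2\,\gamma_A\Big(1-\frac{\kappa_A}{4\gamma_A}\Big)+O(\kappa^2).
\end{equation}
For two equal ensembles with $\gamma=5\kappa$, the first-order values are $g_A=g_B\approx3.1\kappa$ and $\Delta_*\approx6.9\kappa$.

\section{Quantum fluctuations}\label{fluct}

To prove Theorem~\ref{main} we control the fluctuations of the driven steady state. We represent it by a probability distribution, show that this distribution concentrates on the stable equilibria, and then read off the response. Throughout, $\varepsilon=O(N^{-1/2})$. The letters $K$ and $k$ denote positive constants independent of $N$, which may change from line to line. We write $O(N^{-\infty})$ for a quantity smaller than every power of $1/N$.

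\emph{Step 1: an exact classical representation.} Measure the vibration by heterodyne detection, with outcome $\alpha$. Measure each ion with the operators $\Pi_l=(1+\bm n_l\cdot\bm\sigma)/4$, where the four unit vectors $\bm n_l$ form a regular tetrahedron. In Eq.~\eqref{ops}, replace $c^\dagger$ by $\alpha^*$ and $\bm\sigma_j$ by $3\bm n_{l_j}$. This defines a random vector $X$ whose spin components are bounded.

Let $\Op F$ be the operator obtained by integrating a function $F(X)$ against this measurement, so that $\operatorname{Tr}(\rho\Op F)=\E F$. We call $F$ its symbol. Since $\sum_l3\bm n_l\Pi_l=\bm\sigma$, each real component $\hat X_i$ has symbol $X_i$. Operators on different subsystems (vibration, $A$, $B$) multiply as their symbols do.

For the vibration, the usual coherent-state rules give
\[
(\Op F)\hat a=\Op(aF),\qquad \hat a\Op F=\Op(aF-N^{-1}\partial_{a^*}F),
\]
together with their adjoints. The $\Pi_l$ form a basis of the $2\times2$ matrices. A linear map on one ion therefore produces a combination of the values $F(X+\delta)$, where $\delta=O(1/N)$ is the shift caused by changing that ion's outcome. Summing over an ensemble weights these values by the outcome frequencies, which are affine in $(s_y,w_y)$.

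Define $G$ by $\mathcal L^\dagger\Op F=\Op(GF)$. The rules above show that $G$, and multiplication by any $\hat X_i$, are \emph{local}: the result at $X$ depends on $F$ only within a distance $O(1/N)$. Moreover, $G$ has three kinds of terms, all with polynomial coefficients. They are $N$ times finite differences, first derivatives in $a$ or $a^*$ at shifted points, and $N^{-1}\partial_a\partial_{a^*}$. For smooth $F$, Taylor's formula and stationarity give
\begin{equation}
GF=v\cdot\nabla F+\frac1{2N}\mathcal M:\nabla\nabla F+O(N^{-2}),\qquad \E[GF]=0 .
\label{G}
\end{equation}
The remainder is uniform on compact sets and vanishes for quadratic $F$. Linear $F$ identifies the drift as $v$. The matrix $\mathcal M$ is polynomial in $X$ and affine in $\Delta$ and $\varepsilon$. We do not assume that it is positive.

To compute $\mathcal M$, write
\[
\Op(X_iX_j)=\tfrac12\{\hat X_i,\hat X_j\}+N^{-1}\Op\Sigma_{ij}.
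\]
The measurement noise $\Sigma$ is affine in $X$ and vanishes between different subsystems. Each $v_j$ is affine in each subsystem separately. Hence $\tfrac12\{\hat X_i,\Op v_j\}$ has symbol $X_iv_j-(\Sigma J^T)_{ij}/N$, where $J$ is the Jacobian of $v$. Applying $\mathcal L^\dagger$ gives
\begin{equation}
\mathcal M=\Gamma+v\cdot\nabla\Sigma-J\Sigma-\Sigma J^T .
\label{M}
\end{equation}
Here $\Gamma_{ij}/N$ is the symmetrized symbol of $\sum_L[L^\dagger,\hat X_i][\hat X_j,L]$, summed over the jump operators with their rates included. On the quadratures of $a$ and $s_y$ the matrix $\Gamma$ is diagonal, with
\begin{equation}
\Gamma_{\Re a}=\Gamma_{\Im a}=\frac{\kappa(2\bar n+1)}2,\qquad
\Gamma_{\Re s_y}=\Gamma_{\Im s_y}=\frac{\gamma_y}{2f_y}.
\label{Gamma}
\end{equation}
The remaining nonzero entries are $\Gamma_{w_yw_y}\propto1-w_y$ and $\Gamma_{s_yw_y}\propto s_y$, with real coefficients. So $\Gamma$ has the rotation and conjugation symmetries of $v_0$.

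For functions of $a$ alone, $G$ is exactly $v\cdot\nabla+2\kappa(\bar n+1)N^{-1}\partial_a\partial_{a^*}$. Since the $s_y$ are bounded,
\begin{equation}
G|a|^{2m}\le m\kappa|a|^{2m-2}\big[K(1+m/N)-|a|^2\big].
\label{tail}
\end{equation}
Iterating up to $m=N$ gives $\E|a|^{2N}\le(2K)^N$. Outside a fixed compact set, the contribution to any fixed moment is thus exponentially small.

\emph{Step 2: a Lyapunov function.} Let $\varphi_t$ be the flow of $v_0$. It exists for all real $t$, because the field $a$ only rotates the Bloch vectors $\bm x_y=(2s_y,w_y)\in\mathbb R^3$. We construct a smooth rotation-invariant function $V$ that tends to $+\infty$ at infinity and does not increase along $\varphi_t$. It will be constant on an orbit segment only at an equilibrium.

In case (i), put $e_y=\lambda_ya/\gamma_y$ and
\[
\bar{\bm x}(e)=\frac{(2e,1)}{1+2|e|^2},\qquad \bm d_y=\bm x_y-\bar{\bm x}(e_y).
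\]
The vector $\bar{\bm x}$ is the equilibrium Bloch vector in a frozen field. With $T=\operatorname{diag}(1,1,2)$, we have
\[
\frac d{dt}|\bm d_y|^2=-2\gamma_y\bm d_y\cdot T\bm d_y-2\bm d_y\cdot\bar{\bm x}'\dot e_y .
\]
Take
\begin{equation}
V=\frac\kappa2|a|^2+\frac14\sum_yf_y\gamma_y\big[|\bm d_y|^2-\ln(1+2|e_y|^2)\big].
\end{equation}
Using the equation for $\dot a$, and writing $\bm b_y=(\dot e_y,0)-\bar{\bm x}'\dot e_y$, we obtain
\[
\dot V=-|\dot a|^2+\frac12\sum_yf_y\gamma_y\big[\bm d_y\cdot\bm b_y-\gamma_y\bm d_y\cdot T\bm d_y\big]
\le-|\dot a|^2+\frac18\sum_yf_y\,\bm b_y\cdot T^{-1}\bm b_y .
\]
Let $\varpi=(1+2|e|^2)^{-1}\in(0,1]$. The form $\bm b\cdot T^{-1}\bm b$ is diagonal in the tangential and radial parts of $\dot e$. Its coefficients are
\[
(1-2\varpi)^2\le1,\qquad
(1+2\varpi-4\varpi^2)^2+4\varpi^3(1-\varpi)\le\frac{25}{16}+\frac{27}{64}=\frac{127}{64}.
\]
Condition (i) then gives $\dot V\le-|\dot a|^2/128$. If $\dot a=0$, then $\dot V<0$ unless both $\bm d_y$ vanish, which is an equilibrium.

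In case (ii), put $g=\lambda_A=\lambda_B$, $E=ga$, $s=\sum_yf_ys_y$ and $w=\sum_yf_yw_y$. These variables obey the complex Lorenz equations \cite{Haken}. We use the classical reduction of those equations to a damped oscillator (compare Ref.~\cite{Leonov}). With $U=\dot E=-\kappa E+g^2s$ and $p=w-1+2|E|^2/g^2$,
\[
\dot U=-(\kappa+\gamma)U+(g^2-\kappa\gamma+g^2p-2|E|^2)E,\qquad
\dot p=-2\gamma p+4(\gamma-\kappa)|E|^2/g^2 .
\]
Take
\begin{equation}
V=|U|^2-(g^2-\kappa\gamma)|E|^2+|E|^4-g^2p|E|^2+\frac{\gamma g^4p^2}{4(\gamma-\kappa)}+|\bm x_A-\bm x_B|^2 .
\end{equation}
The quadratic form in $(|E|^2,p)$ is positive definite because $0<\kappa<\gamma$. Differentiation gives
\[
\dot V\le-2(\kappa+\gamma)|U|^2-\frac{g^4\dot p^2}{4(\gamma-\kappa)}-2\gamma|\bm x_A-\bm x_B|^2 .
\]
If $V$ is constant on an orbit segment, then $E$, $s$ and $p$ are constant and $\bm x_A=\bm x_B$. The orbit is then an equilibrium.

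In both cases we replace $V$ by $\int_0^1V\circ\varphi_t\,dt$. The new function still tends to $+\infty$ at infinity, and it satisfies $v_0\cdot\nabla V<0$ outside the set $\mathcal E$ of equilibria. It takes at most two values on $\mathcal E$.

\emph{Step 3: concentration on the equilibria.} We claim that
\begin{equation}
\Pr(X\in\mathcal K)=O(N^{-\infty})\quad\text{for every compact $\mathcal K$ disjoint from $\mathcal E$.}
\label{conc}
\end{equation}
We use Lyapunov functions that are locally constant near $\mathcal E$, as in Conley's theory \cite{Conley}.

Given $X_0\notin\mathcal E$, choose $\tau\geq0$ such that $V(\varphi_\tau X_0)\notin V(\mathcal E)$. Choose a smooth nondecreasing function $h$ whose derivative is positive at this value and has compact support disjoint from $V(\mathcal E)$. Then $F=h(V\circ\varphi_\tau)$ is rotation invariant, and $\nabla F$ has compact support disjoint from $\mathcal E$. Also $v_0\cdot\nabla F\le0$ everywhere, with strict inequality near $X_0$.

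Equation~\eqref{G} and locality give
\[
\E[-v_0\cdot\nabla F]\le K(\varepsilon+N^{-1})\Pr(X\in\mathcal K'),
\]
where $\mathcal K'$ is a compact neighbourhood of the support of $\nabla F$, still disjoint from $\mathcal E$. Suppose that all such compact sets have probability $O(N^{-m/2})$, which is trivial for $m=0$. Then a neighbourhood of $X_0$ has probability $O(N^{-(m+1)/2})$. A finite covering and induction prove Eq.~\eqref{conc}.

\emph{Step 4: the bosonic fixed point carries no weight for $C>1$.} Let $\mu>0$ be the unstable eigenvalue of $M$, with real unit eigenvector $(b_0,b_A,b_B)$. Put $\xi=X-\mathcal O$ and
\[
\beta=b_0a+\sum_yb_y\sqrt{f_y}\,s_y+\frac{\varepsilon b_A\sqrt{f_A}}{\mu-i\Delta}.
\]
Equation~\eqref{MB} gives $v\cdot\nabla\beta=(\mu-i\Delta)\beta+\mathcal N$, where
\[
\mathcal N=\sum_yb_yg_y(w_y-1)a+\varepsilon b_A\sqrt{f_A}(w_A-1).
\]
Let $Q=|\beta|^2+O(1/N)$ be the symbol of $\tfrac12\{\hat\beta^\dagger,\hat\beta\}$. The rules leading to Eq.~\eqref{M} give
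\[
GQ=2\mu Q+\frac{\Gamma_\beta}N+2\Re(\beta^*\mathcal N)+O\Big(\frac{|\xi|+\varepsilon}N\Big),\qquad
\Gamma_\beta=b_0^2\kappa(2\bar n+1)+\sum_yb_y^2\gamma_y>0 .
\]
Let $W$ be the sum of $\sum_y(w_y-1)^2$ and the squared moduli of the two stable eigencoordinates of $M$. For $|\xi|\le2\delta<1$ and $N$ so large that $\varepsilon\le\delta$,
\[
GW\le-kW+K\delta|\xi|^2+K/N,\qquad |\beta|^2+W\ge k|\xi|^2-K/N ,
\]
with $k$ and $K$ independent of $\delta$. For $0<\eta<\min(\mu,1)$, write $2\mu Q=2(\mu-\eta)Q+2\eta|\beta|^2+O(\eta/N)$. We obtain
\[
G(Q-\eta W)\ge2(\mu-\eta)Q+\frac{\Gamma_\beta-K\eta-K\delta}N+(k\eta-K\delta)|\xi|^2 .
\]
Choosing first $\eta$ and then $\delta$ small, we get
\begin{equation}
G(Q-\eta W)\ge2(\mu-\eta)Q+\frac{\Gamma_\beta}{2N}\qquad(|\xi|\le2\delta).
\label{escape}
\end{equation}

Let $0\le\phi\le1$ be a smooth cutoff, equal to $1$ for $|\xi|\le\delta$ and to $0$ for $|\xi|\ge2\delta$. For small $\delta$, the shell where $\phi$ varies is disjoint from $\mathcal E$. By locality and Eq.~\eqref{conc}, $\phi$ can be moved through $G$, and through multiplication by $\hat\beta$, at a cost $O(N^{-\infty})$. Thus
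\[
\E[\phi\,G(Q-\eta W)]=O(N^{-\infty}),
\]
\[
\E[\phi Q]=\tfrac12\operatorname{Tr}\rho\big[\hat\beta^\dagger(\Op\phi)\hat\beta+\hat\beta(\Op\phi)\hat\beta^\dagger\big]+O(N^{-\infty}).
\]
The trace is nonnegative because $\Op\phi\ge0$. Multiplying Eq.~\eqref{escape} by $\phi$ and averaging gives $\E\phi=O(N^{-\infty})$.

\emph{Step 5: proof of (a) and (b).} Let $\varrho$ be the distance to the stable equilibria, that is, to $\mathcal O$ if $C<1$ and to $\mathcal C$ if $C>1$. Let $0\le\psi\le1$ be a smooth rotation-invariant cutoff, equal to $1$ near this set and supported in a small neighbourhood of it. Steps 1, 3 and 4 give $\E[1-\psi]=O(N^{-\infty})$, and the terms containing derivatives of $\psi$ are equally small.

By Proposition~\ref{boson} and Lemma~\ref{stable}, the set attracts exponentially. Hence $W_1=\int_0^\infty\varrho^2\circ\varphi_t\,dt$ is smooth near it, with $v_0\cdot\nabla W_1=-\varrho^2$ and $|\nabla W_1|\le K\varrho$. Applying Eq.~\eqref{G} to $\psi W_1$ gives $\E[\psi\varrho^2]\le K\varepsilon\E[\psi\varrho]+K/N$. By the Cauchy-Schwarz inequality and Eq.~\eqref{tail},
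\begin{equation}
\E\varrho^2=O(1/N).
\label{var}
\end{equation}

For $C<1$, we average Eq.~\eqref{MB}, using $\E v=0$. The equations for $\E a$ and $\E s_y$ differ from the bosonic ones by $\E[(w_y-1)(\lambda_ya+\varepsilon\delta_{yA})]=O(1/N)$. Since $M-i\Delta$ has a bounded inverse, $\E s_A=\varepsilon R_0(i\Delta)+O(1/N)$. Multiplying by $\sqrt{N_A}$ proves (a).

For $C>1$ we use the standard theorem on asymptotic phase \cite{Guck}. Near a hyperbolic attracting periodic orbit of a smooth flow, each point has a smooth phase, and its trajectory approaches the orbit point of that phase exponentially, together with derivatives in the initial point. The theorem applies to $\mathcal C$ after a uniform rotation is added to $v_0$. It gives a smooth function $\theta(X)$ with $v_0\cdot\nabla\theta=0$, which shifts under rotations and changes sign under conjugation.

For $\Delta\ne0$, define
\[
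F=\frac{\bar s_Ae^{i\theta}}{i\Delta}+\int_0^\infty e^{-i\Delta t}\big(s_A\circ\varphi_t-\bar s_Ae^{i\theta}\big)\,dt .
\]
Integration by parts gives $v_0\cdot\nabla F=i\Delta F-s_A$. The detuning contributes $-i\Delta F$, so
\[
v\cdot\nabla F=-s_A+\varepsilon v_p\cdot\nabla F .
\]
On $\mathcal C$, the quantity $v_p\cdot\nabla F$ is the Laplace transform, at $z=i\Delta$, of the linearized response of $s_A$ to a probe impulse. The probe has amplitude component $\cos\theta$ and phase component $-\sin\theta$. Therefore
\[
v_p\cdot\nabla F=e^{i\theta}(R_\parallel\cos\theta-iR_\perp\sin\theta)=R+\tfrac12(R_\parallel-R_\perp)e^{2i\theta}.
\]
Equation~\eqref{G} applied to $\psi e^{2i\theta}$ gives $\Delta\,\E[\psi e^{2i\theta}]=O(N^{-1/2})$. Applying it to $\psi F$ and using Eq.~\eqref{var}, we find
\[
\E s_A=\varepsilon R(i\Delta)+O(\varepsilon N^{-1/2}+N^{-1}),
\]
uniformly for $1/L\le|\Delta|\le L$. This proves (b).

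\emph{Step 6: proof of (c).} Under $v_0$, the combination $\zeta=a+\sum_yf_y\lambda_ys_y/\gamma_y$ obeys
\[
\dot\zeta=\Big(\sum_yg_y^2w_y/\gamma_y-\kappa\Big)a .
\]
The real coefficient vanishes on $\mathcal C$, where $\zeta=a_0Ze^{i\theta}$. So $\Im(e^{-i\theta}\delta\zeta)$ is conserved by the linearized flow, and $\delta\theta=\Im(e^{-i\theta}\delta\zeta)/(a_0Z)$. Together with Eq.~\eqref{Gamma}, this gives on $\mathcal C$
\begin{equation}
\varepsilon v_p\cdot\nabla\theta=-\Lambda\sin\theta,\qquad
\nabla\theta\cdot\Gamma\nabla\theta=\frac{\kappa(2\bar n+1)+\kappa C}{2a_0^2Z^2}=2ND .
\end{equation}
Moreover $\Gamma:\nabla\nabla\theta=0$ on $\mathcal C$, since it is invariant under rotations and odd under conjugation.

The measurement noise drops out. Indeed $\Sigma:\nabla\nabla v_j=0$, so at $\Delta=\varepsilon=0$ Eq.~\eqref{M} implies
\[
\mathcal M:\nabla\nabla F=\Gamma:\nabla\nabla F+v_0\cdot\nabla(\Sigma:\nabla\nabla F)-\Sigma:\nabla\nabla(v_0\cdot\nabla F).
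\]
For $F=u(\theta)$ the last two terms vanish on $\mathcal C$. Hence, for smooth periodic $u$,
\begin{equation}
Gu=\mathcal Au+O(\varepsilon\varrho|u'|)+O\Big(\frac{\varrho+|\Delta|+\varepsilon}N+\frac1{N^2}\Big),\qquad
\mathcal A=-(\Delta+\Lambda\sin\theta)\partial_\theta+D\partial_\theta^2 .
\label{Adler}
\end{equation}

We compare the law of $\theta$ with the stationary law of the diffusion $\mathcal A$. Let $S=|\Delta|+\Lambda+D$. Both $\varepsilon$ and $1/N$ are $O(S)$, so Eqs.~\eqref{var} and \eqref{Adler} give $\E[\psi\mathcal Au]/S\to0$. Take any sequence of parameters and steady states with $N\to\infty$. Pass to a subsequence on which $(\Delta,\Lambda,D)/S$ and both laws converge. Both limits are invariant under the limiting generator.

That generator has a unique invariant law unless $D/S\to0$ and $\lim|\Delta|/\Lambda<1$. In the exceptional case it describes a flow with one sink and one source, and its invariant laws are mixtures of the two points. We show that the source has weight zero.

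Let $\theta_u$ be the source at the given $N$, and take $u=u_0(\theta-\theta_u)$. Here $u_0$ is a fixed smooth even function that equals $\theta^2$ near zero, is nondecreasing in $|\theta|$, and is constant outside a small interval. Then
\[
-(\Delta+\Lambda\sin\theta)u'\ge k\Lambda u'^2 .
\]
Since $\Lambda\propto\varepsilon$, the first error in Eq.~\eqref{Adler} is at most $k\Lambda u'^2+K\varepsilon\varrho^2$. In this case $|\Delta|=O(\varepsilon)$, so averaging gives $D\,\E[\psi u'']\le KN^{-3/2}$. Thus $\limsup\E[\psi u'']\le0$. But $u''=2$ at the source and $u''=0$ at the sink, so the source has no weight. The same argument, without error terms, applies to the stationary law of $\mathcal A$.

The two limits therefore agree on every such subsequence. It follows that $\E[\psi e^{i\theta}]-c_1\to0$ uniformly, where $c_m$ is the mean of $e^{im\theta}$ in the stationary law of $\mathcal A$. These means are known \cite{Risken}. They satisfy $c_0=1$, $|c_m|\le1$ and
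\[
\tfrac12\Lambda(c_{m-1}-c_{m+1})=(mD+i\Delta)c_m\qquad(m\ge1).
\]
The solutions of this recurrence are spanned by $I_{m+i\Delta/D}(\Lambda/D)$ and $(-1)^mK_{m+i\Delta/D}(\Lambda/D)$, where $K_\nu$ is the second modified Bessel function. Only the first is bounded, so $c_1=\Phi$. Finally, Eq.~\eqref{var} gives $\E s_A=\bar s_A\E[\psi e^{i\theta}]+O(N^{-1/2})$. This proves (c) and completes the proof of Theorem~\ref{main}. \hfill$\square$

\medskip
The same estimates give the area under the fluctuation spectrum of the driven ensemble. With $\delta A=A-A_s$ and $C>1$,
\begin{equation}
\langle\delta A\,\delta A^\dagger\rangle=N_A\bar s_A^2\,(1-|\Phi|^2)+o(N).
\end{equation}
At the windows $\Phi\to0$, so the fluctuations there are of order $N$ although the coherent response vanishes.

\section{Discussion and conclusion}

The spectrum above threshold has a simple interpretation. The self-sustained vibration acts on each ion as a resonant dressing field. A detuned probe modulates the amplitude and the phase of this field with equal weight. The windows occur where the two responses, including their feedback through the vibration, cancel. A resonant probe instead locks the phase of the whole vibration, which produces the central peak. The transparency concerns the response at the probe frequency; the saturated ions continue to fluoresce.

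The analysis has several limits. It does not cover $C=1$, damping $\kappa\ge\min_y\gamma_y$, or unequal ensembles that violate (i). The error constants are not evaluated, so the theorems do not say how many ions an experiment needs. We have kept the single-mode and Lamb-Dicke approximations, and the latter must remain valid at the phonon number $n_0$. Reference~\cite{SL} introduces $\gamma_y$ directly as damping rates of the collective modes. Proposition~\ref{boson} does not depend on their origin, but purely collective decay would give a different saturated model from Eq.~\eqref{master}.

In conclusion, under hypothesis (H) we have determined the large-$N$ blue-sideband response of the quantum steady state of two ion ensembles. The bosonic spectrum is correct below threshold, where it has only one peak. Above threshold it is replaced by Eqs.~\eqref{R} and \eqref{Bessel}. The conversion from VIA to VIT proposed in Ref.~\cite{SL} then takes a different and stronger form: two windows open beside a narrow absorption peak, and at a suitable laser intensity both become perfect as $N\to\infty$, at any fixed temperature of the vibrational bath.

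\end{document}
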